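\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Zero threshold for chaos and strange attractors in a driven, nonlinear dimer with balanced gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodically driven, nonlinear $\PT$-symmetric dimer has been reported to turn chaotic above a drive amplitude proportional to its gain-loss strength, and to break $\PT$ symmetry at about the same point. We prove that the chaos threshold is zero. This holds whenever the gain-loss strength is below the coupling and the nonlinearity is at least the coupling, at all frequencies outside a discrete set. Every sufficiently weak drive then produces four coexisting kinds of motion: regular or chaotic, each with bounded or exponentially growing norm. For a positive-measure set of arbitrarily small amplitudes there is also a strange attractor, on which the norm grows exponentially. When the gain-loss strength exceeds the coupling, the threshold is positive, and beyond an explicit value no drive produces chaos.
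\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hamiltonians with parity and time-reversal ($\PT$) symmetry~\cite{Bender} describe open systems in which gain balances loss~\cite{Ganainy}. A linear system of this kind has a bounded norm when its spectrum is real and nondegenerate, and a growing norm when the spectrum becomes complex. In a nonlinear system the outcome depends on the initial state~\cite{Konotop}, and a periodic drive adds the possibility of chaos.

Rong, Xie, and Joglekar~\cite{Rong} studied these effects in a driven dimer whose undriven version is the mean-field model of Graefe, Korsch, and Niederle~\cite{Graefe}. Treating both the drive and the gain-loss strength $\gamma$ as small, they obtained a Melnikov threshold for the drive amplitude that is proportional to $\gamma$. Their simulations, for one initial state, showed regular motion at low and high frequencies. At intermediate frequencies they showed chaos, usually with a growing norm. The authors asked whether the two transitions are independent.

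Related systems have been treated with similar tools. Battelli \emph{et al.}~\cite{Battelli} gave Melnikov conditions for chaos in a Kerr dimer with weak, modulated gain and loss, and noted that symmetric homoclinic orbits persist by reversibility. Mudute-Ndumbe and Graefe~\cite{Mudute} found a strange attractor numerically in a strongly kicked $\PT$-symmetric top. Conservative and dissipative motion are known to coexist in reversible maps with suitable tangencies~\cite{Delshams} and in reversible perturbations of the Duffing equation~\cite{Delshams,Morozov}. These works do not determine the threshold of the driven dimer.

In this paper, we treat $\gamma$ exactly. The undriven dimer keeps a homoclinic loop for all $\gamma$ below the coupling, and an arbitrarily weak drive splits it. To first order in the drive, the resulting chaos produces no net growth of the norm. We calculate the second-order term and prove that it does not vanish. This yields chaotic sets with bounded and with growing norm, as well as strange attractors. All results are analytical.

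\section{Driven dimer and its norm}
\label{sec:model}

The model of Ref.~\cite{Rong} is
\begin{equation}
i\dot\psi_1=-\frac{\nu}{2}\psi_2-\frac{D}{2}\psi_1,\qquad
i\dot\psi_2=-\frac{\nu}{2}\psi_1+\frac{D}{2}\psi_2,\qquad
D=\varepsilon(t)+i\gamma-\lambda Z.
\label{eq:model}
\end{equation}
Here $\nu,\gamma,\lambda>0$ are the coupling, gain-loss strength, and nonlinearity. The drive is $\varepsilon=A\sin\tau$, with phase $\tau=\omega t$ and period $T=2\pi/\omega$. The norm is $n=|\psi_1|^2+|\psi_2|^2$ and the polarization is $Z=(|\psi_1|^2-|\psi_2|^2)/n$. Put
\[
w=2\psi_1^*\psi_2/n=\sqrt{1-Z^2}\,e^{i\theta},\qquad \kappa=\gamma+i\lambda,\qquad v=\kappa w+i\nu.
\]
The motion on the Bloch sphere $|w|^2+Z^2=1$ and the norm then obey
\begin{equation}
\dot w=Zv-i\varepsilon w,\qquad \dot Z=-\nu\im w-\gamma(1-Z^2),\qquad \dot n=-\gamma Zn.
\label{eq:bloch}
\end{equation}
We write the vector field on the sphere as $X_0+\varepsilon V$, where $V=-\partial_\theta$, and denote its map from $t=0$ to $t=T$ by $F$. The $\PT$ operation is the reflection $R:Z\to-Z$ combined with $t\to-t$, so $RFR=F^{-1}$.

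We call $\ln[n(t_2)/n(t_1)]=-\gamma\int_{t_1}^{t_2}Z\,dt$ the \emph{amplification} of an orbit segment. The divergence of the vector field with respect to the area $dZ\,d\theta$ is $2\gamma Z$. Hence the flow $\Phi_t$ satisfies
\begin{equation}
\det D\Phi_t=\left[n(0)/n(t)\right]^2.
\label{eq:area}
\end{equation}
For $\lambda=0$ this is the classical formula for the spherical Jacobian of a M\"obius map. It shows that growth of the norm is the same thing as contraction of area.

As in Ref.~\cite{Rong}, an orbit is $\PT$ broken if its norm is unbounded. We define the chaos threshold $A_c$ as the infimum of the amplitudes $A>0$ for which $F$ has positive topological entropy. This is the kind of chaos that Melnikov's method detects.

\medskip
\noindent\textbf{Theorem.} (a) \emph{Let $\gamma<\nu\le\lambda$. There is a set $\mathcal E$ of frequencies, finite in every bounded interval, such that $A_c=0$ for all $\omega\notin\mathcal E$. More precisely, for such $\omega$ and every sufficiently small $A>0$, the map $F$ has all of the following:}
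\begin{itemize}
\item[(i)] \emph{a positive-area set of invariant circles with quasiperiodic motion and bounded norm;}
\item[(ii)] \emph{an attracting fixed point, with exponentially growing norm throughout its basin;}
\item[(iii)] \emph{a compact invariant set of positive entropy on which $n(t)/n(0)$ stays between two positive constants;}
\item[(iv)] \emph{a horseshoe on which the norm grows at a uniform exponential rate.}
\end{itemize}
\emph{In addition,}
\begin{itemize}
\item[(v)] \emph{every interval $0<A<A_1$ contains a positive-measure set of amplitudes for which $F$ has a strange attractor with a Sinai-Ruelle-Bowen (SRB) measure, and the norm grows exponentially throughout its basin.}
\end{itemize}
(b) \emph{Let $\gamma>\nu$. For every drive, the norm grows exponentially for almost every initial state. Moreover, $A_c>0$ at every frequency, and $A_c=\infty$ if $2\gamma^2\sqrt{\gamma^2-\nu^2}>\lambda\nu^2$.}
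\medskip

Sections~\ref{sec:static}--\ref{sec:chaos} assume $\gamma<\nu\le\lambda$ and prove part (a). Section~\ref{sec:strong} proves part (b).

\section{Zero driving: $A=0$}
\label{sec:static}

Define
\[
\Omega=\sqrt{\nu^2-\gamma^2},\qquad b=\lambda-\Omega>0,\qquad a=\sqrt{b\Omega}.
\]
The undriven dimer has four fixed points~\cite{Graefe}. Two lie at $v=0$, $Z=\mp\sqrt{1-\nu^2/|\kappa|^2}$. Since $\dot v=\kappa Zv$, they are a hyperbolic sink and source. The other two lie on the equator at $w=(\pm\Omega-i\gamma)/\nu$, where the linearized motion is $\ddot Z=-\Omega(\Omega\pm\lambda)Z$. The upper sign gives a center, by reversibility. The lower sign gives a saddle $p$ with exponents $\pm a$. At $p$ we have $v_p=ibw_p$, so $|v_p|=b$.

As for the Kerr dimer~\cite{Pickton}, the integrated polarization is a useful coordinate. Define real functions $u$ and $H$ by
\begin{equation}
\zeta=u-iH=\kappa^{-1}\ln(v/v_p).
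\end{equation}
Equation~(\ref{eq:bloch}) gives
\begin{equation}
X_0\zeta=Z,\qquad V\zeta=-G,\qquad
G=\frac{iw}{v}=\frac1b+\frac{\gamma+i\Omega}{b\kappa}\left(e^{-\kappa\zeta}-1\right).
\label{eq:G}
\end{equation}
Thus $H$ is conserved when $A=0$, while $Vu=-\re G$ and $VH=\im G$. From $iwv^*=i\kappa^*|w|^2+\nu w$ and $|v-i\nu|^2=|\kappa|^2(1-Z^2)$ we also obtain
\begin{equation}
\im G=-\frac{\dot Z}{|v|^2},\qquad
\im(\kappa G)=\frac12+\frac{b(\lambda+\Omega)-|\kappa|^2Z^2}{2|v|^2}.
\label{eq:Gid}
\end{equation}

The undriven motion is $\dot u=Z$, $\dot Z=\frac12\partial_uP$, where
\begin{equation}
Z^2=P(u,H)=1-\left|1+ib\,\frac{e^{\kappa\zeta}-1}{\kappa}\right|^2.
\label{eq:P}
\end{equation}
On the level of the saddle,
\begin{equation}
P(u,0)=\frac{2be^{\gamma u}}{|\kappa|^2}\Big[\Omega(\cosh\gamma u-\cos\lambda u)-\lambda\sinh\gamma u+\gamma\sin\lambda u\Big].
\end{equation}
This is $a^2u^2+O(u^3)$ near $u=0$, and it is negative at $u=2\pi/\lambda$ because $\Omega<\lambda$. Let $u_1$ be its first positive zero. If this zero were multiple, the orbit leaving $p$ would converge to a fixed point on the equator. That point cannot be the center. It cannot be $p$ either, since $|v|=be^{\gamma u_1}>b$ there. The zero is therefore simple. The orbit crosses the equator transversally at $u=u_1$ and returns to $p$ along its mirror image.

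We have found a symmetric homoclinic loop $\Gamma$ for every $0<\gamma<\nu$, and we place its equator crossing at $t=0$. The levels with small $H>0$ are closed orbits just inside $\Gamma$, whose periods diverge as $H\to0$.

As $\gamma\to0$, the loop approaches the whole figure-eight separatrix of the Hermitian dimer. The criterion of Ref.~\cite{Rong} tests whether a \emph{single} lobe of that figure eight reconnects, and gain and loss do break each lobe. The loop $\Gamma$ follows both lobes in succession, and the two defects cancel exactly.

\section{Weak driving: $A/\nu\ll1$}
\label{sec:weak}

\subsection{Motion near the saddle}

For small $A$ the saddle continues to a symmetric periodic orbit, which gives a fixed point $p_A$ of $F$. We use the theorem of Moser and Webster~\cite{MW} on pairs of analytic involutions, applied to $R$ and $RF$. It states that near a saddle whose eigendirections are exchanged by $R$ there are coordinates, analytic also in the parameter $A$, in which
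\[
R(x,y)=(y,x),\qquad F(x,y)=(Mx,y/M),\qquad M=M(xy,A).
\]
At time $t$, we pull a point back to time zero and multiply its coordinates by $M^{\pm t/T}$. This gives analytic, $T$-periodic coordinates with
\begin{equation}
\dot x=\Lambda x,\qquad \dot y=-\Lambda y,\qquad \Lambda=\Lambda(xy,A),\qquad \Lambda(0,0)=a,
\label{eq:nf}
\end{equation}
in which the $\PT$ operation is $(x,y,\tau)\to(y,x,-\tau)$. We orient them so that $x>0$ on the outgoing branch of $\Gamma$.

For $A=0$ these coordinates do not depend on $\tau$. Otherwise the lowest Taylor term of a nonzero harmonic of $xy$, or then of $x$ or $y$, would be an eigenfunction of the linearized saddle with a nonreal eigenvalue.

Every analytic periodic function is a sum of terms $f_{jl}(xy)\,e_j\,e^{il\tau}$, where $e_j=x^j$ for $j\ge0$ and $e_j=y^{-j}$ for $j<0$. The time derivative multiplies such a term by $j\Lambda+il\omega$. This factor is bounded away from zero unless $j=l=0$, which has two consequences. First, the conserved quantities are exactly the functions of $xy$. Second, $Z$ is odd under $\PT$ and so has no $j=l=0$ term, which makes it a time derivative. We can therefore choose analytic, $\PT$-even functions $h$ and $q$ with
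\begin{equation}
\dot h=0,\qquad \dot q=Z,\qquad h=H+O(A),\qquad q=u+O(A),
\label{eq:hq}
\end{equation}
such that $h$ is a positive multiple of $xy$. The local stable and unstable manifolds form the set $h=0$.

The same expansion at $A=0$ defines the operator
\begin{equation}
\mathcal L_\omega=(X_0+i\omega)^{-1}=\frac{\Pi}{i\omega}+\mathcal L_0-i\omega\mathcal L_0^2+\cdots
\label{eq:res}
\end{equation}
on analytic functions near $p$. The projection $\Pi$ keeps the $j=0$ term, which is a function of $H$. The operator $\mathcal L_0$ removes that term and divides the others by $j\Lambda$. Apart from its pole at $\omega=0$, $\mathcal L_\omega$ is analytic in $\omega$ near the real axis.

Let $f=f_0+Af_1+A^2f_2+\cdots$ stand for either $h$ or $q$. Then $(X_0+\omega\partial_\tau)f_{j+1}=-\sin\tau\,Vf_j$, and
\begin{align}
f_1&=-\im\left[e^{i\tau}\mathcal L_\omega Vf_0\right],\label{eq:f1}\\
f_2&=-\tfrac12\re\left[e^{2i\tau}\mathcal L_{2\omega}V\mathcal L_\omega Vf_0\right]+(\text{terms independent of }\tau).\label{eq:f2}
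\end{align}
A possible additive function of $H$ in $f_1$ has been removed by subtracting $A$ times a function of $h$ from $f$. For $f=h$ this does not move the set $h=0$. Indeed, $dH(p)=0$ forces both $h_1$ and the right side of Eq.~(\ref{eq:f1}) to vanish at $p$.

\subsection{Passage along the loop}

Let $\Sigma$ be a short arc of the equator around the point $u=u_1$ of $\Gamma$. By Eq.~(\ref{eq:Gid}), $VH\ne0$ there, so $H$ is a coordinate on $\Sigma$. Using Eq.~(\ref{eq:hq}), continue $h$ and $q$ forward along the outgoing half of $\Gamma$ to functions $h^u,q^u$ on $\Sigma$. Continue them backward along the incoming half to functions $h^s,q^s$. Symmetry gives
\[
h^s(H,\tau)=h^u(H,-\tau),\qquad q^s(H,\tau)=q^u(H,-\tau).
\]
Equations~(\ref{eq:f1}) and (\ref{eq:f2}) continue analytically along the way. They define functions $k,m,\ell,k_2,\ell_2$ of $H$ and $\omega$ through
\begin{align}
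h^s-h^u&=-2Ak\sin\tau-2A^2k_2\sin2\tau+O(A^3),\label{eq:split}\\
\tfrac12(h^s+h^u)&=H+Am\cos\tau+O(A^2),\label{eq:mean}\\
d\equiv q^u-q^s&=2A\ell\sin\tau+2A^2\ell_2\sin2\tau+O(A^3).\label{eq:d}
\end{align}
Explicitly, $k+im=-\mathcal L_\omega VH$, $\ell=-\re\mathcal L_\omega Vu$, and
\[
k_2=\tfrac12\im\mathcal L_{2\omega}V\mathcal L_\omega VH,\qquad
\ell_2=\tfrac12\im\mathcal L_{2\omega}V\mathcal L_\omega Vu.
\]
At $H=0$, integration along $\Gamma$ gives the Melnikov coefficient
\begin{equation}
k=\frac1{b^2}\int_{-\infty}^0e^{-2\gamma u}\,\dot Z\cos\omega t\,dt.
\label{eq:k}
\end{equation}
The splitting (\ref{eq:split}) has no constant term for the drive to overcome.

Between two successive passages near the saddle, $\int Z\,dt$ equals the increment of $q$ plus the value of $d$ at the intervening crossing of $\Sigma$. Suppose that $k\ne0$ at $H=0$, and choose $E(H)$ with $E'=\ell/k$. Expand $E$ about the mean value (\ref{eq:mean}). For $H=O(A)$ the first-order terms cancel, leaving
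\begin{equation}
d+E(h^s)-E(h^u)=cA^2\sin2\tau+O(A^3),
\label{eq:key}
\end{equation}
where
\begin{equation}
kc=2(k\ell_2-\ell k_2)-m(k\ell'-\ell k').
\label{eq:c}
\end{equation}
Primes denote derivatives with respect to $H$, and everything in Eq.~(\ref{eq:c}) is evaluated at $H=0$. The terms containing $E$ telescope along an orbit, because $h^s$ at one crossing equals $h^u$ at the next. The leading net amplification is thus controlled by $c$.

We define $\mathcal E$ as the set of frequencies at which $k$, or the right side of Eq.~(\ref{eq:c}), vanishes at $H=0$.

\section{Low-frequency limit: $\omega/\nu\ll1$}
\label{sec:low}

The two functions that define $\mathcal E$ are real analytic for $\omega>0$. To prove that $\mathcal E$ is finite in every bounded interval, it suffices to show that both are nonzero for all small $\omega$. All coefficients below are evaluated at $H=0$.

Write $\langle f\rangle$ for the coefficient of $H$ in $\Pi f$, and set
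\[
\alpha=\langle VH\rangle=\im\langle G\rangle,\qquad \mu=\langle Vu\rangle=-\re\langle G\rangle.
\]
By Eq.~(\ref{eq:res}), $k$, $\ell$, and their $H$ derivatives are regular at $\omega=0$. Also $m=O(\omega)$, because $VH$ vanishes at $p$. For $f_0=H$ or $u$,
\[
\im\mathcal L_{2\omega}V\mathcal L_\omega Vf_0=-\frac1\omega\left[\tfrac12\Pi V\mathcal L_0V+\mathcal L_0V\Pi V\right]f_0+O(\omega).
\]
The first term vanishes by parity in $Z$: the function $f_0$ is even, $V$ preserves parity, $\mathcal L_0$ reverses it, and $\Pi$ annihilates odd functions. In the second term, $\Pi Vf_0$ is a function of $H$, and $\mathcal L_0$ commutes with multiplication by such functions. Therefore $k_2=\alpha k/2\omega+O(\omega)$ and $\ell_2=\mu k/2\omega+O(\omega)$, so that
\begin{equation}
c=\frac{\mu k_0-\alpha\ell_0}{\omega}+O(\omega).
\label{eq:pole}
\end{equation}
Here $k_0$ and $\ell_0$ are the values at $\omega=0$. We will see below that $k_0>0$.

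The constants $\alpha$ and $\mu$ are local. Near $p$, $u$ is of first order and $H$ of second order in $(x,y)$. Through third order, Eq.~(\ref{eq:P}) reads
\[
P=b\Omega u^2-2bH+b\gamma(\Omega-\lambda/3)u^3-2b\gamma uH+\cdots.
\]
We have $\langle X_0f\rangle=0$ for every $f$, and terms of third or higher order do not contribute to $\langle\,\cdot\,\rangle$. The choices $f=uZ$ and $f=Z$ give
\[
\langle u^2\rangle=\frac1\Omega,\qquad \langle u\rangle=\frac{\gamma b}{2\Omega^2}.
\]
By Eq.~(\ref{eq:G}), $\langle G\rangle=b^{-1}(\gamma+i\Omega)\left[i-\langle u\rangle+\kappa\langle u^2\rangle/2\right]$. Hence
\begin{equation}
\alpha=\frac{2\gamma}{b},\qquad \mu=\frac{\lambda\nu^2+2\Omega(\Omega^2-\gamma^2)}{2b\Omega^2}.
\end{equation}

The constants $k_0$ and $\ell_0$ are integrals along $\Gamma$,
\[
k_0=-\int_{-\infty}^0\im G\,dt,\qquad \ell_0=\int_{-\infty}^0\left(\re G-\frac1b\right)dt.
\]
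Since $u>0$ on $\Gamma$, both
\[
S=\int_{-\infty}^0Z^2e^{-2\gamma u}\,dt\qquad\text{and}\qquad U=\int_{-\infty}^0\left(1-e^{-2\gamma u}\right)dt
\]
are positive. Integrating Eq.~(\ref{eq:k}) by parts, and integrating the second identity in Eq.~(\ref{eq:Gid}) with $|v|=be^{\gamma u}$, we find
\[
k_0=\frac{2\gamma S}{b^2}>0,\qquad \lambda\ell_0-\gamma k_0=-\frac{b(\lambda+\Omega)U+|\kappa|^2S}{2b^2}.
\]
Together these give
\begin{equation}
\mu k_0-\alpha\ell_0=\frac{\gamma(\lambda+\Omega)}{\lambda b^3}\left[\frac{2\lambda\Omega^2-\gamma^2(3\Omega-\lambda)}{\Omega^2}\,S+bU\right].
\label{eq:pos}
\end{equation}

The coefficient of $S$ is clearly positive if $3\Omega\le\lambda$. Otherwise $\Omega>\nu/3$, so $\gamma^2<8\nu^2/9$ and
\[
\gamma^2(3\Omega-\lambda)<\tfrac89\nu^2(3\Omega-\nu)\le2\nu\Omega^2\le2\lambda\Omega^2.
\]
The middle inequality is equivalent to $(3\Omega-2\nu)^2\ge0$. Thus Eq.~(\ref{eq:pos}) is positive, $k$ and $c$ are nonzero for small $\omega$, and $\mathcal E$ has the stated form.

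\section{Chaos with and without $\PT$-symmetry breaking}
\label{sec:chaos}

Fix $\omega\notin\mathcal E$, which need not be small.

\subsection{Regular motion}

The sink persists for small $A$ as an attracting periodic orbit with $Z<0$. This proves (ii).

The closed orbits inside $\Gamma$ have nonconstant period, so they contain an annulus with nonzero twist. In terms of $H$ and a uniformly rotating angle measured from $\Sigma$, the reflection $R$ reverses the angle. The reversible KAM theorem~\cite{Sevryuk} states that a small analytic reversible perturbation of such a twist map retains a positive-area set of symmetric invariant circles, on which it is analytically conjugate to Diophantine rotations.

On each circle, the one-period amplification changes sign under $RF$, which preserves the unique invariant measure. Its mean is therefore zero. An analytic function with zero mean has bounded sums along a Diophantine rotation. This proves (i).

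\subsection{Homoclinic orbits with net amplification}

We next derive the separatrix map~\cite{Chirikov} of $\Gamma$. Continue $x$ forward and $y$ backward along $\Gamma$ to positive analytic functions $x^u$ and $y^s$ on $\Sigma$. By Eq.~(\ref{eq:nf}), an orbit that leaves $\Sigma$ with small $h^s>0$ returns after a time $\Lambda^{-1}\ln(x^uy^s/xy)$. Here $y^s$ is taken at departure, $x^u$ at arrival, and $xy$ during the passage near the saddle. When $h=O(A)$, the quantities $\Lambda$, $x^u$, $y^s$, and $xy/h$ are constant up to $O(A)$.

Set $\eta=h^u/(2A|k|)$, and shift $\tau$ by $\pi$ if $k>0$. The shift leaves Eq.~(\ref{eq:key}) unchanged. The return map is
\begin{equation}
\bar\eta=\eta+\sin\tau+O(A),\qquad
\bar\tau=\tau+\beta-s\ln\bar\eta+O(A\ln A),
\label{eq:map}
\end{equation}
where $s=\omega/a$ and $\beta=\text{const}-s\ln A$. The errors come from analytic functions multiplied by at most one logarithm, and $\partial_\beta=-s^{-1}A\partial_A$. The same bounds therefore hold for all derivatives in $(\eta,\tau,\beta)$, on compact sets with $\bar\eta>0$. The first equation holds for either sign of $\bar\eta$.

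The unstable manifold of the saddle first meets $\Sigma$ at $\eta=0$, and $\bar\eta=0$ is the stable manifold. Homoclinic orbits that cross $\Sigma$ twice are thus the zeros in $0<\tau<\pi$ of a function that converges, with its derivatives, to
\begin{equation}
\Psi(\tau,\beta)=\sin\tau+\sin(\tau+\chi),\qquad \chi=\beta-s\ln\sin\tau.
\label{eq:Psi}
\end{equation}

For every $\beta$ there is $\tau_1\in(0,\pi/2)$ with $\chi\equiv\pi\pmod{2\pi}$ and $\frac12e^{-2\pi/s}\le\sin\tau_1\le\frac12$. At this point $\Psi=0$ and $\partial_\tau\Psi=s\cos\tau_1\cot\tau_1$, which is bounded away from zero uniformly in $\beta$. So every sufficiently small $A$ gives a transverse homoclinic orbit, with crossing phases $\tau_1+o(1)$ and $\tau_1+\pi+o(1)$.

Measure its amplification from $t=-NT$ to $NT$, and let $N\to\infty$. The increment of $q$ tends to zero, since $q$ is periodic on the saddle orbit. The terms containing $E$ cancel, since the orbit begins and ends with $h=0$. Equation~(\ref{eq:key}) leaves the total amplification
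\begin{equation}
-2\gamma cA^2\sin2\tau_1+o(A^2)\ne0.
\end{equation}
The $\PT$ image of this orbit has the opposite amplification. We thus have two transverse homoclinic points $z_{\pm1}$ of $F$, with total amplifications $\pm\Delta$, where $\Delta>0$ is of order $A^2$.

\subsection{Chaotic sets}

Put $z_0=p_A$. Given $\sigma\in\{-1,0,1\}^{\mathbb Z}$, concatenate the orbit segments $\{F^jz_{\sigma_i}:-N\le j<N\}$. For large $N$, the shadowing theorem~\cite{KH} gives a unique nearby orbit. These orbits form a horseshoe on which $F^{2N}$ is conjugate to the full shift on three symbols.

The amplification over the $i$th block is a H\"older function of $\sigma$. The shadowing distance is exponentially small in $N$, so we may take $N$ large enough that this amplification differs from $\sigma_i\Delta$ by less than $\Delta/4$.

Sequences of zeros and ones with no two consecutive zeros form a sub-horseshoe of positive entropy. Any two consecutive blocks in it have total amplification at least $\Delta/2$. This proves (iv), and with it $A_c=0$.

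For (iii), let $g(W)$ be the amplification over a finite word $W$ when all other symbols are zero. By H\"older continuity there is a constant $B$, independent of $W$, such that changing the other symbols changes this amplification by at most $B$. In particular,
\[
|g(WW')-g(W)-g(W')|\le2B.
\]
Choose an integer $L$ with $(3L-5)\Delta/4>2B$. Build a sequence by repeatedly appending a word $W'$ that consists of one free symbol, 0 or 1, followed by $L$ equal symbols $\pm1$. Take their sign opposite to that of the current $g(W)$, with either sign if $g(W)=0$. Then $g(W')$ has the chosen sign, and
\[
2B<|g(W')|\le C\equiv5(L+1)\Delta/4.
\]
By induction, $|g(W)|\le C+2B$ at every stage.

Fill the past with zeros. The sequences obtained have a common bound on their amplification over all time intervals. The set of all sequences obeying that bound is compact and shift invariant. It contains at least $2^j$ distinct words of length $j(L+1)$, so its entropy is positive. The union of its images under $F$ is the set required in (iii).

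\subsection{Strange attractors}

The function (\ref{eq:Psi}) also vanishes when $2\tau+\chi\equiv0\pmod{2\pi}$. Choose $\tau_*\in(0,\pi/2)$ with $\cot\tau_*=2/s$, and let $\beta\equiv s\ln\sin\tau_*-2\tau_*\pmod{2\pi}$. At this point
\[
\Psi=\partial_\tau\Psi=0,\qquad \partial_\tau^2\Psi=\frac{s\cos\tau_*}{\sin^2\tau_*}\ne0,\qquad \partial_\beta\Psi=\cos\tau_*\ne0.
\]
By the implicit function theorem, these conditions survive the errors in Eq.~(\ref{eq:map}). Since $\beta\to\infty$ as $A\to0$, there is a sequence $A_j\to0$ at which $p_A$ has a quadratic homoclinic tangency that unfolds generically with $A$.

The saddle $p_A$ has Jacobian one, so we transfer the tangency to a dissipative saddle. Fix a large $j$, and let $p'$ be the fixed point of $F^{2N}$ whose symbols all equal 1. By Eq.~(\ref{eq:area}), its multipliers satisfy
\[
e^{-5\Delta/2}<|\rho_s\rho_u|<e^{-3\Delta/2}<1.
\]
It persists for $A$ near $A_j$, and it lies in the same horseshoe as $p_A$. By the inclination lemma with parameters~\cite{PT}, pieces of its stable and unstable manifolds approximate any compact pieces of those of $p_A$, smoothly in position and in $A$. Hence $p'$ also has a generically unfolding quadratic homoclinic tangency, at an amplitude as close to $A_j$ as we wish.

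As $N$ grows, $|\rho_u|\to\infty$, so $\ln|\rho_s|/\ln|\rho_u|$ tends to $-1$ without equaling it. For large $N$ the multipliers therefore have no resonance up to any prescribed order. By Sternberg's theorem, $p'$ is linearizable with any prescribed finite smoothness.

We now apply the theorem of Mora and Viana~\cite{MV}, together with the construction of SRB measures by Wang and Young~\cite{WY}. Suppose that a smooth family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a dissipative, sufficiently smoothly linearizable saddle. Then every neighborhood of the tangency parameter contains a positive-measure set of parameters with a H\'enon-like strange attractor that carries an SRB measure.

The attractor lies in a region where a return map is close to a one-dimensional quadratic map, and so contracts area uniformly. By Eq.~(\ref{eq:area}), the norm grows exponentially along every orbit that converges to it. This proves (v) and completes part (a).

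\subsection{Why the two transitions appear together}

Equation~(\ref{eq:area}) imposes one restriction at all parameter values. \emph{Almost every initial state that converges to a compact set of zero area has an unbounded norm.} Suppose instead that $n(t)/n(0)$ had a common bound on a positive-area set of such states. By Egorov's theorem, a subset of positive area would converge uniformly. Its images would lie in neighborhoods whose areas tend to zero, while Eq.~(\ref{eq:area}) bounds their areas from below. This is a contradiction.

Bounded chaotic motion exists, by (iii), but a typical orbit that settles on an attractor of zero area is always $\PT$ broken. This is consistent with the correlation found numerically in Ref.~\cite{Rong}.

\section{Strong gain and loss: $\gamma>\nu$}
\label{sec:strong}

Let $\xi=\psi_1/\psi_2$ and $r=|\xi|$, so that $Z=(r^2-1)/(r^2+1)$. Equation~(\ref{eq:model}) gives
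\begin{equation}
\dot\xi=\frac{i\nu}{2}(1-\xi^2)+(i\varepsilon-\gamma-i\lambda Z)\xi,\qquad
\dot r\le\frac\nu2(1+r^2)-\gamma r.
\label{eq:xi}
\end{equation}
The upper bound is negative for $r_0<r<1/r_0$, where $r_0=(\gamma-\sqrt{\gamma^2-\nu^2})/\nu$. An orbit that ever has $r<1/r_0$ therefore has $\limsup r\le r_0$, and
\[
\liminf_{t\to\infty}t^{-1}\ln n(t)\ge\sqrt{\gamma^2-\nu^2}.
\]
The remaining orbits stay in $r\ge1/r_0$, where the norm decays exponentially. By Eq.~(\ref{eq:area}) and the finite area of the sphere, their initial states form a set of zero area.

At $A=0$ we have $|v|\propto1/n$. Orbits of the first kind then converge to the sink, and the only orbit of the second kind is the source. So $F$ is a north-south map with two hyperbolic fixed points. Such maps are structurally stable and have zero entropy, which proves $A_c>0$.

Finally, let $A$ and $\omega$ be arbitrary. A variation $\delta\xi$ has components $\delta_\parallel$ and $\delta_\perp$ along and across $\xi$, with $|\delta_\parallel\delta_\perp|\le|\delta\xi|^2/2$. Using $r\,dZ/dr=1-Z^2$ in the linearization of Eq.~(\ref{eq:xi}), we obtain
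\begin{equation}
\frac{d}{dt}\ln|\delta\xi|\le-\gamma+\nu r+\frac\lambda2(1-Z^2).
\end{equation}
The right side increases with $r$ for $r<1$. At $r_0$ it equals $-\sqrt{\gamma^2-\nu^2}+\lambda\nu^2/2\gamma^2$.

If this value is negative, the flow contracts a convex, forward-invariant disk $r\le r_1$, with $r_1$ slightly larger than $r_0$. The disk contains a single periodic orbit, which attracts all of it. By reversibility, the mirror disk contains a single repelling periodic orbit, and every other orbit leaves that disk. All remaining orbits thus run from the repeller to the attractor, and the entropy is zero. This completes part (b).

For the nonlinearity $\lambda=2\nu$ used in Ref.~\cite{Rong}, the threshold is zero for $0<\gamma<\nu$ and $\omega\notin\mathcal E$, positive for $\gamma>\nu$, and infinite for $\gamma\ge1.22\,\nu$.

\section{Conclusion}
\label{sec:conc}

The chaos threshold of the driven dimer is zero throughout $0<\gamma<\nu\le\lambda$, apart from a discrete set of frequencies. This includes all sufficiently low frequencies and arbitrarily high ones. The same is true of the threshold for strange attractors. Chaos and $\PT$-symmetry breaking are independent properties of an orbit, since all four combinations occur at the same parameter values. They are linked for attractors of zero area, through the identity (\ref{eq:area}).

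The chaotic sets constructed here lie close to the loop $\Gamma$, their net amplification per excursion is of order $A^2$, and the basins of the strange attractors may be small. Our results therefore do not conflict with the regular trajectories computed in Ref.~\cite{Rong} from one initial state. We have not determined the threshold at the frequencies in $\mathcal E$, at $\gamma=\nu$, or when $\gamma$ and $\lambda$ are both below $\nu$.

\end{document}
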